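\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\EJ}{\mathbf{EJ_1}}
\newcommand{\QEJ}{\mathbf{QEJ_1}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\inner}{\mathit{inner}}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\opc}{c}
\newcommand{\step}[2]{\medskip\noindent$(#1)\Longrightarrow(#2)$\quad}

\title{Regular Languages of Constant Circuit Complexity:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
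G\"oller and Manuel recently determined which regular languages are computed by
unbounded fan-in circuits with a bounded number of gates. Their theorem lists nine
equivalent conditions, involving circuits, the pseudovariety of stamps $\QEJ$, word
congruences, regular expressions and one-variable first-order logic. In particular,
$o(\log n)$ gates compute no more regular languages than $O(1)$ gates.

We give a short, self-contained proof of the whole theorem. The lower bound is one
pigeonhole argument, applied to a circuit for the language itself, and needs no
reductions. The passage from algebra to congruences is one induction in the manner of
Green and Rees. It also lowers the modulus of the congruence from $2sN$ to $2s$, where
$s$ is the stability index and $N$ is the size of the stable semigroup.
\end{abstract}

\section{Introduction}

We consider the number of gates that Boolean circuits of unbounded fan-in need to
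recognize a regular language. On inputs of length $n$, a linear number always
suffices~\cite{Koucky}. For $(ab)^+$ and $a(b+c)^*a$ the number is bounded, whereas for
the set of words over $\{a,b\}$ with at least two $a$'s it is not. Which regular
languages lie on the bounded side? How slowly can the number grow on the other side?

G\"oller and Manuel~\cite[Theorem~4.14]{GM26a} answered both questions. A regular
language needs only $O(1)$ gates exactly when the stable semigroup of its syntactic
morphism satisfies
\[
  epxqf=epxxqf\qquad\text{and}\qquad epxyqf=epyxqf,
\]
where $e$ and $f$ are idempotent. Otherwise it needs logarithmically many gates for
infinitely many $n$. They also describe the class by congruences, by regular expressions
and by logic. The purpose of this paper is to simplify the proof of their theorem.

\subsection{Our contribution}

We prove the theorem with all nine of its conditions (Theorem~\ref{T main}), using no
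result from~\cite{GM26a} or elsewhere beyond the definitions and basic properties of
finite semigroups and syntactic morphisms. Two implications carry the difficulty.

\paragraph{From Circuits to Algebra}
The original proof passes to a language over an alphabet of blocks. To transfer the
lower bound back, it develops rational truth-table reductions, their transitivity, and
their effect on a class of growth rates called mild. It then runs separate counting
arguments for two auxiliary identities, and links these to the identities above.

We prove a single statement instead (Proposition~\ref{P three}): if $o(\log n)$ gates
suffice, then in the stable semigroup
\[
  \text{the product $e\,x\,e\,y\,e\,z\,q$ depends only on the set $\{x,y,z\}$.}
\]
A circuit sees its input only through a union of sets of gates, and in a small circuit
some three blocks of the input contribute to this union in the same way. Every element
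of the stable semigroup has representatives of all lengths that are positive multiples
of the stability index, so the space around these blocks can be filled at will. Both
identities follow by substitution.

\paragraph{From Algebra to Congruence}
The original proof locates idempotent blocks near the ends of a word and inserts a
suitably rotated idempotent after every letter between them. It then cuts the result
into new blocks and applies a normal form for products.

We compare words inside long contexts. There the identities say that factors of length
divisible by the stability index can be doubled and exchanged. One induction, which
doubles one factor per step, then gives the result (Lemma~\ref{L content}).

\paragraph{The Remaining Implications}
These are routine, and we include them for completeness. We avoid the case analysis in
the step from congruences to expressions by moving surplus letters into the suffix
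beforehand. The other steps follow~\cite{GM26a} in substance.

\subsection{Related work}

\paragraph{Small Circuits}
The only earlier proof we know is that of~\cite{GM26a}. Its authors quote the theorem
in their subsequent trichotomy for the circuit complexity of regular
languages~\cite{GM26b}. The idea of finding identically wired positions by the
pigeonhole principle is theirs, as is the idea of moving an idempotent through a
product. Lemma~\ref{L forced} recasts their observation that a circuit sees only the set
of letters on such positions. That a part of the input contributes just one bit to each
gate also underlies the lower bounds of Hromkovi\v{c}~\cite{Hromkovic}.

\paragraph{Idempotent and Commutative Congruences}
Lemma~\ref{L content} is a special case of Simon's theorem on path
congruences~\cite{BS73}, \cite[Chapter~VIII]{Eilenberg}, for the graph whose vertices
are the residues modulo $s$. We prove this case directly by adapting the doubling
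argument from the Green--Rees theorem on idempotent semigroups~\cite{GreenRees}, as
presented in~\cite[\S\,2.4]{Lothaire}. Locality theorems such as Simon's are an
established tool for handling modular predicates~\cite{DP}, and locality is mentioned
in~\cite[\S\,4.3]{GM26a}, although the proof there takes another route. Comparing words
in long contexts comes from the theory of essentially-$\mathbf V$ stamps~\cite{GMS}. The
congruence $\simeq$ of \S\,\ref{S congruence}, and the trading of idempotent contexts
for long ones, are due to Grosshans~\cite{Grosshans}.

\subsection{Organization of this paper}

Notation is fixed in \S\,\ref{S prelim}. The theorem and its routine implications are in
\S\,\ref{S theorem}, and the two main implications are proved in \S\,\ref{S lower} and
\S\,\ref{S congruence}. Closing remarks are in \S\,\ref{S conclusion}.

\section{Preliminaries}\label{S prelim}

We write $[i,j]$ for $\{i,\dots,j\}$ and $\equiv_k$ for congruence modulo $k$.

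\subsection{Words and Languages}

The alphabet $\Sigma$ is finite and non-empty. Languages are subsets of $\Sigma^+$, and
complements are taken in $\Sigma^+$. The letters of a word $w$ of length $n$ are
$w_0,\dots,w_{n-1}$. The set of words whose length is divisible by $k$, including the
empty word $\varepsilon$, is $\Sigma^{k\N}$.

\subsection{Recognition by Finite Semigroups}

Let $L\subseteq\Sigma^+$ be regular. Its \emph{syntactic morphism} $\eta=\eta_L$ maps
$\Sigma^+$ onto a finite semigroup, and $\eta(u)=\eta(v)$ holds exactly when
\[
  \alpha u\beta\in L\iff\alpha v\beta\in L\qquad\text{for all }\alpha,\beta\in\Sigma^*.
\]
The \emph{stability index} is the least $s\geq1$ with $\eta(\Sigma^s)=\eta(\Sigma^{2s})$,
and $S=\eta(\Sigma^s)$ is the \emph{stable semigroup}. The symbols $\eta$, $s$ and $S$
keep this meaning throughout. The following facts are standard.

\begin{lemma}\label{L stable}\leavevmode
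\begin{enumerate}
\item $\eta(\Sigma^{js})=S$ for every $j\geq1$.
\item Every $t\in S$ can be written as $peq$ with $p,e,q\in S$ and $e$ idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) holds because $SS=S$. For Point (2), let $N=|S|$ and use $SS=S$ to write
$t=t_0\cdots t_N$ with factors in $S$. Two of the $N+1$ prefix products are equal, say
$p=t_0\cdots t_i=t_0\cdots t_j$ with $i<j$. If $e$ is an idempotent power of
$t_{i+1}\cdots t_j$, then $pe=p$, and so $t=pe(t_{i+1}\cdots t_N)$.
\end{proof}

\subsection{Circuit Complexity}\label{S circuits}

The model is that of~\cite{Koucky,GM26a}. An \emph{$n$-circuit} $C$ is an acyclic
circuit that reads words $w\in\Sigma^n$. Its \emph{input gates} are the pairs
$(i,\Gamma)$ with $i\in[0,n-1]$ and $\Gamma\subseteq\Sigma$; such a gate is true if
$w_i\in\Gamma$. The remaining gates form a set $G_1$. They are $\wedge$-gates and
$\vee$-gates of arbitrary positive fan-in, and one of them is the output. The
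\emph{size} of $C$ is $|C|=|G_1|$. The \emph{circuit complexity} $\opc(L)$ maps $n$ to
the least size of an $n$-circuit that accepts exactly $L\cap\Sigma^n$.

The languages with $\opc(L)\in O(1)$ are closed under Boolean operations. A union or
intersection costs one further gate. For the complement, exchange $\wedge$ with $\vee$
and each $(i,\Gamma)$ with $(i,\Sigma\setminus\Gamma)$.

\subsection{First-Order Logic Over Words}

A word $w\in\Sigma^n$ is a structure on $[0,n-1]$ in which $P_a(i)$ means $w_i=a$. A
predicate or constant is \emph{numerical} if its interpretation depends on $n$ alone.
Examples are equality, the first and last positions $\min$ and $\max$, the relations
$x+j=y$ for fixed $j\geq0$ (together called $+\omega$), and the predicates
$x\equiv_k r$ (together called $\mathrm{mod}$). We write $\mathrm{arb}$ for all numerical
predicates and constants. We write $\mathrm{reg}$ for those definable from the order in
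monadic second-order logic, which include the examples just given. The logic
$\FO^1[\Sigma,\tau]$ consists of the first-order formulas over the $P_a$ and $\tau$ that
use only the variable $x$, possibly quantified many times.

\section{The Regular Languages of Constant Circuit Complexity}

We recall the objects that occur in the theorem, state it, and prove the routine
implications. The two main implications then receive a subsection each.

\subsection{The $O(1)$ Congruence}

For $k\geq1$, the \emph{$k$-content} of a word $w$ is
\[
  \cont_k(w)=\{(i\bmod k,\;w_i)\mid 0\leq i<|w|\}.
\]

\begin{definition}
We write $u\approx_k v$ if $u=v$, or if $u=\alpha x\beta$ and $v=\alpha y\beta$ for
non-empty words with
\[
  |\alpha|=|\beta|=k,\qquad |x|\equiv_k|y|,\qquad \cont_k(x)=\cont_k(y).
\]
For non-empty sets $\Gamma_0,\dots,\Gamma_{k-1}\subseteq\Sigma$, the language
$\Cont_k(\Gamma_0,\dots,\Gamma_{k-1})$ consists of the words in $\Sigma^{k\N}$ whose
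$k$-content is $\{(i,a)\mid i\in[0,k-1],\ a\in\Gamma_i\}$.
\end{definition}

For every divisor $d$ of $k$ and every word $z$ we have
\begin{equation}\label{E append}
  |x|\equiv_k|y|\ \text{ and }\ \cont_k(x)=\cont_k(y)
  \quad\Longrightarrow\quad \cont_d(xz)=\cont_d(yz).
\end{equation}
Indeed, the $k$-content determines the $d$-content, and the pairs contributed by $z$
depend only on $z$ and on $|x|\bmod d$.

\subsection{The Pseudovariety $\EJ$}

\begin{definition}
A finite semigroup belongs to $\EJ$ if
\begin{align}
  epxqf&=epxxqf,\label{E idem}\\
  epxyqf&=epyxqf\label{E comm}
\end{align}
for all its idempotents $e,f$ and all its elements $p,q,x,y$. We write $\eta_L\in\QEJ$
if the stable semigroup $S$ belongs to $\EJ$.
\end{definition}

\subsection{$O(1)$ Characterization Theorem}\label{S theorem}

\begin{theorem}[G\"oller and Manuel~\cite{GM26a}]\label{T main}
For a regular language $L\subseteq\Sigma^+$, the nine conditions below are equivalent.
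In \textup{(5)} and \textup{(6)}, $k\geq1$, the words $u,v$ are non-empty, and the
$\Gamma_i$ are non-empty subsets of $\Sigma$.
\begin{enumerate}
\item $\opc(L)\in O(1)$.
\item $\opc(L)\in o(\log n)$.
\item $\eta_L\in\QEJ$.
\item For some $k\geq1$, the language $L$ is a union of classes of $\approx_k$.
\item $L$ can be partitioned into finitely many languages, each of which is finite or of
  the form $u\,\Cont_k(\Gamma_0,\dots,\Gamma_{k-1})\,v$.
\item $L$ lies in the Boolean algebra generated by the finite languages and the
  languages $u(\Gamma_0\cdots\Gamma_{k-1})^+v$.
\item Some sentence of $\FO^1[\Sigma,+\omega,\min,\max,\mathrm{mod}]$ defines $L$.
\item Some sentence of $\FO^1[\Sigma,\mathrm{reg}]$ defines $L$.
\item Some sentence of $\FO^1[\Sigma,\mathrm{arb}]$ defines $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
We go once around the cycle. The implications $(1)\Longrightarrow(2)$ and
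$(7)\Longrightarrow(8)\Longrightarrow(9)$ are immediate.

\step{2}{3} This is Theorem~\ref{T lower} in \S\,\ref{S lower}.

\step{3}{4} This is Theorem~\ref{T congruence} in \S\,\ref{S congruence}, with $k=2s$.

\step{4}{5} Call $u\,\Cont_k(\Gamma_0,\dots,\Gamma_{k-1})\,v$ a \emph{cell} if $|u|=k$
and $k\leq|v|<2k$. A word of length at least $3k$ has exactly one factorization $uxv$
with $u,v$ of such lengths and $|x|$ a positive multiple of $k$. Hence the finitely many
cells partition the words of length at least $3k$. Two words $uxv$ and $uyv$ of one cell
are $\approx_k$-equivalent: apply~\eqref{E append} with $d=k$ and with $z$ the prefix of
$v$ of length $|v|-k$. So $L$ is a disjoint union of cells and a finite language.

\step{5}{6} We obtain $\Cont_k(\Gamma_0,\dots,\Gamma_{k-1})$ from
$(\Gamma_0\cdots\Gamma_{k-1})^+$ by removing the languages
\[
  \bigl(\Gamma_0\cdots\Gamma_{i-1}\,(\Gamma_i\setminus\{a\})\,
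  \Gamma_{i+1}\cdots\Gamma_{k-1}\bigr)^+
\]
for all $i$ with $|\Gamma_i|>1$ and all $a\in\Gamma_i$. The map $K\mapsto uKv$ preserves
unions and differences.

\step{6}{7} It suffices to define the languages $\{u\}$ and
$u(\Gamma_0\cdots\Gamma_{k-1})^+v$. Let $m=|u|$ and $\ell=|v|$. The sentences
\[
  \varphi_u=\bigwedge_{i<m}\exists x\,(\min+i=x\wedge P_{u_i}(x)),\qquad
  \psi_v=\bigwedge_{i<\ell}\exists x\,(x+i=\max\wedge P_{v_{\ell-1-i}}(x))
\]
say that the word begins with $u$ and that it ends with $v$. Thus
$\varphi_u\wedge\min+(m-1)=\max$ defines $\{u\}$. Let $\inner(x)$ be the formula
$\bigwedge_{i<m}\min+i\neq x\wedge\bigwedge_{i<\ell}x+i\neq\max$. The second language is
defined by
\begin{multline*}
  \varphi_u\wedge\psi_v\wedge(\max\equiv_k m+\ell-1)\wedge\exists x\,\inner(x)\\
  \wedge\bigwedge_{i<k}\forall x\,\Bigl(\inner(x)\wedge x\equiv_k m+i\ \to
  \bigvee_{a\in\Gamma_i}P_a(x)\Bigr).
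\end{multline*}

\step{9}{1} We may assume that $\exists$ is the only quantifier. We may also assume that
letter predicates are applied only to $x$, since for a constant $c$ the atom $P_a(c)$ is
equivalent to $\exists x\,(x=c\wedge P_a(x))$. Every sentence $\varphi$ is equivalent to
$\exists x\,\varphi$, so we treat sentences $\exists x\,\psi$, by induction on the
quantifier depth of $\psi$.

Let $\psi$ be quantifier-free and fix $n$. For each position $i$ there is a set
$\Gamma_i$ such that $\psi$ holds at $i$ in $w\in\Sigma^n$ exactly when
$w_i\in\Gamma_i$. So the single gate $\bigvee_i(i,\Gamma_i)$ computes $\exists x\,\psi$.

In general, $\psi$ is a Boolean combination of atoms and of formulas
$\theta_1,\dots,\theta_r$ that begin with a quantifier. As $x$ is the only variable, the
$\theta_j$ are sentences, and the induction hypothesis applies to them. For
$J\subseteq[1,r]$, obtain a quantifier-free formula $\psi_J$ from $\psi$ by replacing
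$\theta_j$ with true if $j\in J$ and with false otherwise. Then $\exists x\,\psi$ is
equivalent to
\[
  \bigvee_{J\subseteq[1,r]}\Bigl(\bigwedge_{j\in J}\theta_j\wedge
  \bigwedge_{j\notin J}\neg\theta_j\wedge\exists x\,\psi_J\Bigr),
\]
and closure under Boolean operations (\S\,\ref{S circuits}) finishes the induction.
\end{proof}

\subsection{From Circuits to Algebra}\label{S lower}

Our goal here is the lower bound.

\begin{theorem}\label{T lower}
If $L$ is regular and $\opc(L)\in o(\log n)$, then $S\in\EJ$.
\end{theorem}

In a circuit, the letter $a$ at position $i$ \emph{forces} a $\vee$-gate if that gate
has a predecessor $(i,\Gamma)$ with $a\in\Gamma$. It \emph{forces} a $\wedge$-gate if
that gate has a predecessor $(i,\Gamma)$ with $a\notin\Gamma$. An input word forces a
gate if one of its letters does.

\begin{lemma}\label{L forced}
Two inputs that force the same set of gates give the same output.
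\end{lemma}
\begin{proof}
A forced $\vee$-gate is true, and an unforced one equals the disjunction of its
predecessors in $G_1$ (false if there are none). The dual holds for $\wedge$-gates. By
induction along the wires, the set of forced gates determines the value of every gate in
$G_1$.
\end{proof}

\begin{proposition}\label{P three}
Let $L$ be regular with $\opc(L)\in o(\log n)$, and let $e,q\in S$. For $x,y,z\in S$, the
product $[x,y,z]=exeyezq$ depends only on the set $\{x,y,z\}$.
\end{proposition}
\begin{proof}
Let $\{x,y,z\}=\{x',y',z'\}$ and fix $\alpha,\beta\in\Sigma^*$. We shall find words $w$
and $w'$ with images $[x,y,z]$ and $[x',y',z']$ under $\eta$ such that
$\alpha w\beta\in L\iff\alpha w'\beta\in L$. This suffices, because the membership of
$\alpha w\beta$ in $L$ depends on $w$ only through $\eta(w)$, and $\alpha,\beta$ are
arbitrary.

For $m\geq1$, let $C$ be a smallest circuit for $L$ on length $n=|\alpha\beta|+(2m+1)s$.
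Consider its inputs
\[
  \alpha\,b_0\,b_1\cdots b_{2m}\,\beta\qquad\text{with blocks }b_i\in\Sigma^s.
\]
For $b\in\Sigma^s$, let $F_i(b)\subseteq G_1$ be the set of gates forced by the letters
of $b$ when $b$ is placed in block $i$. There are at most $2^{|\Sigma|^s|C|}$ maps from
$\Sigma^s$ to subsets of $G_1$. Since $|C|\in o(\log m)$, we can choose $m$ so that this
number is less than $m/2$. Then three of the $m$ maps $F_1,F_3,\dots,F_{2m-1}$ coincide,
say $F_i=F_j=F_\ell$ with $i<j<\ell$.

These indices are odd, so each of the four stretches of blocks before, between and after
them is non-empty. By Lemma~\ref{L stable}(1), we can fill the stretches with words
$\gamma_1,\gamma_2,\gamma_3,\gamma_4$ whose images are $e,e,e,q$. For each $t\in S$ fix a
block $\bar t\in\Sigma^s$ with image $t$, and put
\[
  w=\gamma_1\,\bar x\,\gamma_2\,\bar y\,\gamma_3\,\bar z\,\gamma_4,\qquad
  w'=\gamma_1\,\bar x'\,\gamma_2\,\bar y'\,\gamma_3\,\bar z'\,\gamma_4 .
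\]
These words have the required images. The inputs $\alpha w\beta$ and $\alpha w'\beta$
agree outside the blocks $i,j,\ell$. In both inputs, these three blocks together force
the set $\bigcup_{t\in\{x,y,z\}}F_i(\bar t)$. By Lemma~\ref{L forced}, $C$ accepts both
inputs or neither.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T lower}]
Let $e\in S$ be idempotent. The equality $[x,e,e]=[e,e,x]$ reads
\begin{equation}\label{E delete}
  exeq=exq\qquad\text{for all }x,q\in S.
\end{equation}
Applying it twice gives
\[
  [x,y,z]=e\,x\,e\,(yezq)=e\,(xy)\,e\,(zq)=exyzq.
\]
Therefore $[p,x,y]=[p,y,x]$ and $[e,x,x]=[e,e,x]$ read
\[
  epxyq=epyxq\qquad\text{and}\qquad exxq=exq
\]
for all $p,q,x,y\in S$. The second equality and~\eqref{E delete} give
$epxxq=ep\cdot exxq=ep\cdot exq=epxq$. Multiplying by $f$ on the right
yields~\eqref{E idem} and~\eqref{E comm}.
\end{proof}

\subsection{From Algebra to Congruence}\label{S congruence}

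One implication remains.

\begin{theorem}\label{T congruence}
If $S\in\EJ$, then $u\approx_{2s}v$ implies $\eta(u)=\eta(v)$. In particular, $L$ is a
union of classes of $\approx_{2s}$.
\end{theorem}

Assume $S\in\EJ$. For $u,v\in\Sigma^*$, write $u\simeq v$ if
$\eta(\alpha u\beta)=\eta(\alpha v\beta)$ for all words $\alpha,\beta$ of length at
least $s$. This is a congruence on $\Sigma^*$, since a long context stays long when
letters are added to it.

\begin{lemma}\label{L rules}
For all $x,y\in\Sigma^{s\N}$ we have $x\simeq xx$ and $xy\simeq yx$.
\end{lemma}
\begin{proof}
The cases with an empty word are trivial, so let $\eta(x),\eta(y)\in S$. It is enough to
test contexts $\alpha,\beta$ of length exactly $s$. By Lemma~\ref{L stable}(2), we have
$\eta(\alpha)=p'ep$ and $\eta(\beta)=qfq'$ with all factors in $S$ and $e,f$ idempotent.
Apply~\eqref{E idem} and~\eqref{E comm} to $\eta(x)$ and $\eta(y)$, and multiply by $p'$
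on the left and by $q'$ on the right.
\end{proof}

\begin{lemma}\label{L content}
If $u,v\in\Sigma^{s\N}$ have the same $s$-content, then $u\simeq v$.
\end{lemma}
\begin{proof}
We show by induction that for each prefix $z$ of $v$ there is a word $t$ with
$u\simeq uzt$. For $z=\varepsilon$ take $t=\varepsilon$. Now let $u\simeq uzt$, and let
$za$ be a prefix of $v$ with $a\in\Sigma$. The pair $(|z|\bmod s,\,a)$ lies in
$\cont_s(v)=\cont_s(u)$, so $u=u'au''$ with $|u'|\equiv_s|z|$. Then
$|au''z|\equiv_s|u|\equiv_s0$, and Lemma~\ref{L rules} lets us double this factor:
\[
  u\ \simeq\ u'\,(au''z)\,t\ \simeq\ u'\,(au''z)(au''z)\,t\ =\ u\cdot za\cdot u''zt .
\]
This completes the induction. For $z=v$ we get $u\simeq uvt$, and Lemma~\ref{L rules}
gives
\[
  vu\simeq vuvt\simeq uvvt\simeq uvt\simeq u.
\]
By symmetry $uv\simeq v$. Hence $u\simeq vu\simeq uv\simeq v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T congruence}]
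Let $u\approx_{2s}v$ with $u\neq v$. Then $u=\alpha x\beta$ and $v=\alpha y\beta$, where
$|\alpha|=|\beta|=2s$, $|x|\equiv_{2s}|y|$ and $\cont_{2s}(x)=\cont_{2s}(y)$. Split
$\beta=z\beta'$ so that $|z|<s$ and $xz,yz\in\Sigma^{s\N}$. By~\eqref{E append}, the
words $xz$ and $yz$ have the same $s$-content, so $xz\simeq yz$ by
Lemma~\ref{L content}. Both $\alpha$ and $\beta'$ have length at least $s$, and
therefore $\eta(u)=\eta(\alpha\,xz\,\beta')=\eta(\alpha\,yz\,\beta')=\eta(v)$.
\end{proof}

\section{Conclusion}\label{S conclusion}

The characterization of the regular languages of constant circuit complexity rests on
two elementary arguments: one pigeonhole step on blocks of the input, and one induction
that doubles factors. Both are made short by the equality $SS=S$. It supplies padding of
any required length in the first argument, and it puts an idempotent inside every
context of length $s$ in the second. The latter is also why the modulus $2s$ suffices
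where~\cite{GM26a} uses $2s|S|$. We have not revisited the other results
of~\cite{GM26a}, such as those on reductions, on decidability and on $\mathbf{QEACom}$.

\end{document}
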